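\documentclass{article}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fr}[1]{\langle#1\rangle}
\numberwithin{equation}{section}
\title{A Short Proof that the Paperfolding Sequences\\ Disprove the $P(t)$-adic Littlewood Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The $P(t)$-\textit{adic Littlewood Conjecture} ($P(t)$-$LC$) is the function field form of a problem posed by de Mathan and Teuli\'e in 2004. By means of a large computation, Garrett and Robertson showed that the Second Level Paperfolding Sequence disproves it in characteristic 5, and that the First Level Paperfolding Sequence does so in characteristics 7 and 11.

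\medskip
\noindent This paper proves these results by hand. The same argument covers every odd characteristic, and so confirms the prediction of Garrett and Robertson that a paperfolding sequence of the appropriate level is always a counterexample.

\medskip
\noindent The proof simplifies a descent that Lai and Sprang introduced for a different family of Laurent series. Their elimination between two coupled approximations, and the linear system that follows it, are replaced by evaluating one linear functional on one polynomial.
\end{abstract}

\section{Introduction}

For a real number $\alpha$, write $\|\alpha\|$ for its distance from the integers. The \textbf{Littlewood Conjecture} predicts that $\inf_{N\ge1}N\cdot\|N\alpha\|\cdot\|N\beta\|=0$ for all real $\alpha$ and $\beta$. Replacing $\|N\beta\|$ by the $p$-adic norm $|N|_p$ gives the \textbf{$p$-adic Littlewood Conjecture} of de Mathan and Teuli\'e \cite{dMT}. For both problems, the exceptions are known to form a set of Hausdorff dimension zero \cite{EKL,EK}. The subject of this paper is the version of the second problem over function fields.

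Let $q$ be a positive power of a prime $p$, and let $\F_q((t^{-1}))$ be the field of formal Laurent series in $t^{-1}$ over $\F_q$. The \textbf{degree} of such a series $\Theta$ is the largest exponent of $t$ occurring in it, with $\deg0=-\infty$. Its \textbf{norm} is $|\Theta|=q^{\deg\Theta}$, and its \textbf{fractional part} $\fr{\Theta}$ is the sum of its terms with negative exponent. If $P\in\F_q[t]$ is irreducible and $P^k$ is the highest power of $P$ dividing a nonzero polynomial $N$, then the \textbf{$P(t)$-adic norm} of $N$ is $|N|_P=|P|^{-k}$.

\begin{conjecture}[$P(t)$-$LC$, de Mathan and Teuli\'e]
If $P\in\F_q[t]$ is irreducible and $\Theta\in\F_q((t^{-1}))$, then
\[
\inf_{N\in\F_q[t]\setminus\{0\}}|N|\cdot|N|_P\cdot|\fr{N\Theta}|=0.
\]
\end{conjecture}

The case $P(t)=t$ is called $t$-$LC$. The first counterexample over a finite field is due to Adiceam, Nesharim and Lunnon \cite{ANL}, who used the classical paperfolding sequence in characteristic 3. That sequence is the first member of the following family, studied by Garrett and Robertson \cite{GR}.

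\begin{definition}\label{def:pf}
Let $n\ge1$. The \textbf{$n^{\textup{th}}$-Level Paperfolding Sequence} $(\Pi^{(n)}_i)_{i\ge1}$ is obtained by writing $i=2^v(2j+1)$ and letting $\Pi^{(n)}_i$ be the least nonnegative residue of $j$ modulo $2^n$. Reducing these integers modulo $p$ gives the Laurent series
\[
\Theta_n(t)=\sum_{i=1}^\infty\Pi^{(n)}_it^{-i}\in\F_p((t^{-1})).
\]
\end{definition}

The main theorem of \cite{GR} is that $\Theta_2$ disproves $t$-$LC$ in characteristic 5. It is proved by tiling the \textit{number wall} of the sequence, an array of Toeplitz determinants, and this requires a computer to process over 65 million tiles. The same method handles $\Theta_1$ in characteristics 7 and 11. Adiceam and Badziahin \cite{AB} later extended the result of \cite{ANL} to all $p\equiv3\bmod4$.

Lai and Sprang \cite{LS} then gave a much shorter disproof of $P(t)$-$LC$, valid in every odd characteristic, and Badziahin, Pavlenkov and Zorin \cite{BPZ} adapted it to an uncountable family of series. When $p\equiv1\bmod4$, however, the series of Lai and Sprang is not a paperfolding series, as they point out. Nor does the family in \cite{BPZ} over $\F_5$ contain $\Theta_2$.\footnote{The coefficients $s_i$ of any member of that family satisfy $s_5=-s_1$, whereas $\Pi^{(2)}_1=0$ and $\Pi^{(2)}_5=2$.} The following theorem treats the paperfolding series themselves.

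\begin{theorem}\label{main}
Let $p$ be an odd prime, let $2^n$ be the highest power of $2$ dividing $p-1$, and let $q$ be a positive power of $p$. If $P\in\F_q[t]$ is irreducible of degree $m$, then every nonzero $N\in\F_q[t]$ satisfies
\begin{equation}\label{eq:main}
|N|\cdot|N|_P\cdot|\fr{N\cdot\Theta_n(P(t))}|\ge q^{-2^{n+1}m}.
\end{equation}
\end{theorem}

One has $n=2$ for $p=5$, and $n=1$ for $p=7$ and $p=11$. Hence Theorem 1.5, Corollary 1.7 and Theorem 1.9 of \cite{GR} are special cases:

\begin{cor}[Garrett and Robertson]
Let $P\in\F_q[t]$ be irreducible, for instance $P(t)=t$. If $q$ is a power of $5$, then $\Theta_2(P(t))$ disproves $P(t)$-$LC$ over $\F_q$. If $q$ is a power of $7$ or $11$, then $\Theta_1(P(t))$ does so.
\end{cor}

For general $p$, Theorem \ref{main} proves the assertion of \cite[Conjecture 1.8]{GR} that $\Theta_n$ is a counterexample. That conjecture also proposes an exact value for the infimum, which is discussed in Section \ref{sect:end}.

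The strategy of the proof is that of Lai and Sprang: multiply by $t^{2^n}-1$, take an overly good approximation of least degree, obtain a divisibility from quadratic non-residues, and halve the degree. The simplification lies in how the last two steps are done. In \cite{LS}, the approximation is first split into even and odd parts, keeping track of the parities of its degree and its shift. This gives two coupled estimates, each containing a sum of partial fractions. The series is then eliminated between them, and a Vandermonde system yields the divisibility. Here the divisibility comes first, from the single polynomial identity (\ref{eq:key}). The splitting is done only afterwards, when it is exact and just the even part is needed. As a result, the partial fractions, the coupled estimates, the elimination and the linear system all disappear. No closed form for the series is required either, so the argument applies directly to $\Theta_n$. It applies equally to the series of \cite{LS}; see Remark \ref{rem:LS}.

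Section \ref{sect:corr} reduces Theorem \ref{main} to a statement about linear recurrences. Section \ref{sect:self} records three identities that follow from Definition \ref{def:pf}, and Section \ref{sect:descent} uses them to carry out the descent. Section \ref{sect:end} lists what is left open. No result from the works cited above is used in the proof.

\section{The Correspondence Between $P(t)$-$LC$ and Linear Recurrences}\label{sect:corr}

From now on, $p$ and $n$ are as in Theorem \ref{main}. Put $M=2^n$, abbreviate $\Pi^{(n)}_i$ to $\Pi_i$, and set $\Pi_0=0$. As is customary in the theory of orthogonal polynomials, a sequence will be encoded by a linear functional.

\begin{definition}
Let $\lambda:\F_p[t]\to\F_p$ be the linear map given by
\[
\lambda(t^i)=\Pi_{i+M}-\Pi_i\qquad(i\ge0).
\]
A nonzero polynomial $Q\in\F_p[t]$ is a \textbf{long recurrence} if $\lambda(t^iQ)=0$ for $\deg Q+M$ consecutive integers $i\ge0$.
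\end{definition}

\begin{lemma}\label{lem:rec}
If a nonzero $Q\in\F_p[t]$ is not a long recurrence, then
\begin{equation}\label{eq:t}
\deg Q+\deg\fr{t^kQ\Theta_n}\ge-2M\qquad\text{for all }k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=\sum_ja_jt^j$ have degree $d$. For $i\ge1$, the coefficient of $t^{-i}$ in $Q\Theta_n$ is $c_i=\sum_ja_j\Pi_{i+j}$, and so $\lambda(t^iQ)=c_{i+M}-c_i$. If (\ref{eq:t}) fails for some $k$, then $c_i=0$ for $k<i\le k+d+2M$. Hence $\lambda(t^iQ)=0$ for $k<i\le k+d+M$.
\end{proof}

The next lemma combines two known reductions: the passage from $\F_p$ to $\F_q$ \cite{ANL}, and Robertson's passage from $t$ to $P(t)$ \cite{Rob}. A proof is included for completeness.

\begin{lemma}\label{lem:transfer}
If (\ref{eq:t}) holds for every nonzero $Q\in\F_p[t]$, then Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
Write $N=P^kN_0$ with $P\nmid N_0$, so that $|N|\cdot|N|_P=|N_0|$. Let $(e_u)$ be a basis of $\F_q$ over $\F_p$. Expanding $N_0$ in base $P$ gives polynomials $Q_{u,r}\in\F_p[t]$, for $0\le r<m$, such that
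\[
N_0=\sum_{u,r}e_ut^rQ_{u,r}(P).
\]
Put $F_{u,r}=\fr{t^kQ_{u,r}\Theta_n}$. Since $t^rP^j$ is a polynomial for $j\ge0$ and has negative degree for $j<0$,
\[
\fr{N\Theta_n(P)}=\sum_{u,r}e_ut^rF_{u,r}(P).
\]
Leading terms cannot cancel in either sum. Indeed, summands with different $r$ have different degrees modulo $m$. Summands of the same degree $r+mj$ have leading coefficients in $e_u\gamma^j\F_p^\times$ for distinct $u$, where $\gamma$ is the leading coefficient of $P$, and these are linearly independent over $\F_p$. So the degree of each sum is at least that of any of its summands. Choosing $(u,r)$ with $Q_{u,r}\neq0$ gives
\[
\deg N_0+\deg\fr{N\Theta_n(P)}\ge m(\deg Q_{u,r}+\deg F_{u,r})\ge-2Mm.\qedhere
\]
\end{proof}

It therefore remains to show that long recurrences do not exist.

\section{Self-Similarity of the Paperfolding Sequences}\label{sect:self}

Call a polynomial \textbf{even} if it has the form $f(t^2)$, and \textbf{odd} if it has the form $tf(t^2)$. Define the even polynomial
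\[
D=t^M+1.
\]
The descent uses the paperfolding sequence only through the following lemma.

\begin{lemma}\label{lem:id}
Let $f\in\F_p[t]$. Then
\begin{enumerate}
\item[\textup{(a)}] $\lambda\big(D\cdot f(t^2)\big)=\lambda(f)$;
\item[\textup{(b)}] $\lambda\big(D\cdot tf(t^2)\big)=0$;
\item[\textup{(c)}] $\lambda(f)=\frac M2f(1)$ if $f$ is odd and $\deg f<M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity, it suffices to consider monomials. By Definition \ref{def:pf}, $\Pi_{2j}=\Pi_j$, and $\Pi_{2j+1}$ is the least nonnegative residue of $j$ modulo $M$. Now $\lambda(Dt^i)=\Pi_{i+2M}-\Pi_i$. This equals $\Pi_{j+M}-\Pi_j=\lambda(t^j)$ if $i=2j$, and it vanishes if $i$ is odd, proving (a) and (b). If $2j+1<M$, then $\lambda(t^{2j+1})=(j+M/2)-j=M/2$, proving (c).
\end{proof}

The relation between $n$ and $p$ is needed only to factorise $D$.

\begin{lemma}\label{lem:factor}
In $\F_p[t]$, the polynomial $D$ is a product of distinct irreducible polynomials of the form $t^2-y$.
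\end{lemma}

\begin{proof}
As $M$ divides $p-1$, the polynomial $X^{M/2}+1$ divides $X^{p-1}-1$, and so it has $M/2$ distinct roots $y\in\F_p$. As $(p-1)/M$ is odd, each root satisfies $y^{(p-1)/2}=(y^{M/2})^{(p-1)/M}=-1$ and is not a square. Now set $X=t^2$.
\end{proof}

\begin{example}
For $p=5$, one has $M=4$ and $D=(t^2-2)(t^2-3)$. The first values of $\Pi_i$ and $\lambda(t^i)$ in $\F_5$ are
\[
\begin{array}{c|rrrrrrrrrrrr}
i&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
\Pi_i&0&0&1&0&2&1&3&0&0&2&1&1\\
\lambda(t^i)&2&1&2&0&-2&1&-2&1&2&1&2&-1
\end{array}
\]
In the last row, the entries in positions $i$ and $i+4$ add up to zero when $i$ is odd, and to the entry in position $i/2$ when $i$ is even.
\end{example}

\section{Descent on Long Recurrences}\label{sect:descent}

\begin{prop}\label{prop}
There is no long recurrence.
\end{prop}

Suppose otherwise, and let $Q$ be a long recurrence of least degree $d$. Thus, for some $k\ge0$,
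\begin{equation}\label{eq:van}
\lambda(t^iQ)=0\qquad\text{for }k\le i\le k+d+M-1.
\end{equation}
Note that $Q(0)\ne0$, as otherwise $Q/t$ would be a long recurrence of smaller degree. A contradiction is reached in two parts.

\subsection*{Part 1: Showing that $D$ Divides $Q$}

If $D\nmid Q$, then by Lemma \ref{lem:factor} one can write $D=(t^2-y)E$, where $t^2-y$ is irreducible and does not divide $Q$, and $E$ is even of degree $M-2$. Being even, $t^2-y$ does not divide $Q(-t)$ either. Let $h$ be whichever of $k$ and $k+1$ is odd. Then $t^{h-1}Q(-t)Q(t)$ is even and is not divisible by $t^2-y$. It therefore equals $c+(t^2-y)f(t^2)$ for some $c\in\F_p^\times$ and $f\in\F_p[t]$. Multiplying by $tE$ gives
\begin{equation}\label{eq:key}
\big(t^hQ(-t)E\big)\cdot Q=c\cdot tE+D\cdot tf(t^2).
\end{equation}
Apply $\lambda$ to both sides. Every exponent occurring in $t^hQ(-t)E$ lies between $k$ and $(k+1)+d+(M-2)$, so the left side gives $0$ by (\ref{eq:van}). By Lemma \ref{lem:id}(b) and (c), the right side gives $c\cdot\frac M2E(1)$. This is nonzero, because $p$ is odd and $(1-y)E(1)=D(1)=2$. Hence $D$ divides $Q$.

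\subsection*{Part 2: Halving the Degree}

By Part 1, there are $U,V\in\F_p[t]$ with
\[
Q=D\cdot\big(U(t^2)+tV(t^2)\big).
\]
Here $U(0)=Q(0)\neq0$ and $2\deg U+M\le d$. Lemma \ref{lem:id}(a) and (b) give
\[
\lambda(t^{2j}Q)=\lambda(t^jU)\qquad\text{for all }j\ge0.
\]
The range in (\ref{eq:van}) consists of $d+M\ge2(\deg U+M)$ consecutive integers, so it contains $2j$ for at least $\deg U+M$ consecutive values of $j$. Thus $U$ is a long recurrence of degree less than $d$, which is the desired contradiction.\qed

Theorem \ref{main} now follows from Proposition \ref{prop} and Lemmas \ref{lem:rec} and \ref{lem:transfer}.

\begin{remark}\label{rem:LS}
The series of Lai and Sprang has coefficients $s_{2j}=s_j$ and $s_{2j+1}=\sum_yy^j$, the sum being over the roots of $X^{M/2}+1$. If $\Pi_i$ is replaced by $s_i$, then parts (a) and (b) of Lemma \ref{lem:id} are unchanged, and the value in (c) becomes $-Mf'(0)$. The right side of (\ref{eq:key}) then gives $-cME(0)$, which is again nonzero. So the same proof yields (\ref{eq:main}) for their series, with the exponent obtained in \cite[Theorem 1.2]{LS}.
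\end{remark}

\section{Open Problems}\label{sect:end}

When $n=1$, the bound (\ref{eq:main}) is attained by $N=P^7$, because the terms $\Pi^{(1)}_8,\dots,\Pi^{(1)}_{11}$ are $0,0,0,1$. For $P(t)=t$ and $p\equiv3\bmod4$, the infimum is therefore exactly $q^{-4}$. In particular, the value $q^{-2^n}$ printed in \cite[Conjecture 1.8]{GR} needs to be amended at $n=1$. For larger $n$, the exact value is not determined here.

\begin{problem}
Is the bound (\ref{eq:main}) attained for every prime $p\equiv1\bmod4$?
\end{problem}

The method gives no information in characteristic 2. Part 1 depends on irreducible polynomials of the form $t^2-y$, and there are none over a finite field of even order. A counterexample over such a field would seem to need a different idea.

\end{document}
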